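\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\begin{document}

\title{A dispersion bound and the many-body Zeno effect\\ for non-Hermitian quantum impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ramsey interferometry measures the Loschmidt echo of the non-Hermitian Hamiltonian of a dissipative impurity. We prove that, for an arbitrary many-body system in its ground state, the decay rate $\Gamma$ of this echo obeys a dispersion inequality in the dissipation strength $\gamma$. In particular $\int_0^\infty\Gamma\,d\gamma/\gamma$ is at most $\pi/2$ times the energy cost of an impenetrable Hermitian impurity. The thermodynamic limit is taken before the long-time limit. For local lattice models with dark states we also obtain the optimal bound $\Gamma\le\gamma/2-\sqrt{\gamma^2/4-B^2}$ at every large $\gamma$, where $B$ is the coupling between dark and bright states. For the one-dimensional Bose gas with any strength of repulsion, we show that $\Gamma$ tends to zero on average at strong dissipation, whereas a damping linear in $\gamma$ had been predicted. Finally we solve the Bogolyubov model behind that prediction. Its exact rate grows as $\sqrt\gamma$ and saturates the dispersion inequality.
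\end{abstract}

\maketitle

A focused electron beam in a condensate~\cite{Barontini,Labouvie} and a near-resonant tweezer in an atomic point contact~\cite{Lebrat} both couple a small part of an extended quantum system to a Markovian environment. Such dissipative impurities often disturb their host less as they are made stronger. This is a form of the quantum Zeno effect~\cite{Misra,Facchi}: strong dissipation confines the system to the states on which it does not act.

In a finite system the effect is well understood. Adiabatic elimination gives decay rates inversely proportional to the dissipation strength, and rigorous error bounds are available~\cite{Gong}, some of them uniform in time~\cite{Burgarth}. An infinite gapless system is harder. Interactions renormalise the impurity at low energy~\cite{Froml}, a continuous spectrum can dephase an amplitude faster than the norm decays, and an additive error bound says nothing about an exponentially small signal. Echoes of dissipative impurities have accordingly been studied by cumulant expansions~\cite{Tonielli19}, at critical points with boundary noise~\cite{Berdanier}, and for free fermions~\cite{Yoshimura,Stefanini}.

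Our starting point is the work of Tonielli, Chakraborty, Grusdt and Marino~\cite{TCGM}. They showed that a Ramsey sequence measures the echo generated by the non-Hermitian part of a Lindbladian, with no post-selection. For a noisy impurity in a Bogolyubov gas they found that one contribution to the decay rate is Zeno suppressed. They concluded that a second one, linear in the dissipation strength, survives and dominates at strong coupling.

Here we bound the \emph{total} decay rate, without expanding in the dissipation or in the interactions. The main tool is an inequality between the real-time problem with an imaginary coupling and the static problem with a real coupling. It shows that the Zeno suppression is complete, both in lattice models with dark states and in the interacting Bose gas. We then determine the exact long-time echo of the model of Ref.~\cite{TCGM} and trace its growing rate to the linearisation of the density.

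We set $\hbar=1$. For each system size $N$, let $H_0\ge0$ be the Hamiltonian and $\psi$ a normalised ground state, $H_0\psi=0$. Given Lindblad operators $L_j$, put $V=\sum_jL_j^\dagger L_j$, assumed bounded at fixed $N$. The Ramsey contrast is the modulus of~\cite{TCGM}
\begin{equation}
\mathcal G_N(t;\gamma)=\langle\psi|e^{-it(H_0-i\gamma V)}|\psi\rangle ,
\end{equation}
and the decay rate of its envelope is
\begin{equation}\label{rate}
\Gamma(\gamma)=\liminf_{t\to\infty}\,\liminf_{N\to\infty}\frac{-\log|\mathcal G_N(t;\gamma)|}{t}.
\end{equation}
We compare it with the Hermitian impurity $H_0+\lambda V$, $\lambda\geq0$. The spectral measure of this operator in the state $\psi$ is the usual injection spectrum~\cite{Knap}. We call $E(\lambda)$ its lower edge as $N\to\infty$; the precise definition is in the Supplemental Material (SM). In a finite system $E(\lambda)$ is the ground-state energy, provided that state overlaps with $\psi$.

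Our first result is that, for $0\le a<b\le\infty$ with $E(a)$ finite,
\begin{equation}\label{disp}
\frac2\pi\int_0^\infty\! d\gamma\,\Gamma(\gamma)\Big[\frac{\gamma}{a^2+\gamma^2}-\frac{\gamma}{b^2+\gamma^2}\Big]\le E(b)-E(a).
\end{equation}
The case $a=0$, $b=\infty$ is the sum rule
\begin{equation}\label{sum}
\int_0^\infty\Gamma(\gamma)\,\frac{d\gamma}{\gamma}\le\frac\pi2\,E(\infty).
\end{equation}
Thus a finite energy cost for an impenetrable impurity forces a Zeno effect: the average of $\Gamma$ over $[\gamma,2\gamma]$ must tend to zero as $\gamma\to\infty$. No gap, integrability or quasiparticle description is assumed.

The proof uses the function
\begin{equation}\label{F}
F_N(z,w)=\langle\psi|e^{-zH_0-wV}|\psi\rangle ,
\end{equation}
which is analytic and bounded by one for $\mathrm{Re}\,z,\mathrm{Re}\,w>0$. At $z=it$, $w=\gamma t$ it is the echo, and at real $z$ it describes the Hermitian impurity in imaginary time. Holding $w=T$ fixed, the Poisson inequality for $\log|F_N|$ gives
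\begin{equation}\label{finite}
\frac{2\tau}{\pi}\int_0^\infty dt\,\frac{\log|\mathcal G_N(t;T/t)|}{\tau^2+t^2}\ge\log F_N(\tau,T)
\end{equation}
for all $N$ and all $\tau,T>0$. This constrains finite-time Ramsey data taken at equal values of $\gamma t$. Scaling $\tau$ and $T$ to infinity yields Eq.~\eqref{disp} with $a=0$. The general case follows on the curve $w^2-a^2z^2=T^2$ (see SM). The same logarithmic inequality underlies the Bode--Fano and Rozanov bounds on absorption over a frequency band~\cite{Fano,Rozanov} and the multivariate Golden--Thompson inequalities~\cite{SBT}. Here the band is one of dissipation strengths.

We first apply this to lattice models with finite-dimensional sites and a local impurity. Let $P$ project onto the dark subspace $\ker V$, and let $Q=1-P$. We assume that $\|V\|$ is bounded uniformly in $N$ and that, for all $N$,
\begin{equation}\label{hyp}
V\ge Q,\qquad \|QH_0P\|\le B,\qquad\|P\psi\|^2\ge p>0 .
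\end{equation}
The first condition fixes the unit of $\gamma$. Only terms of $H_0$ which touch the impurity contribute to $B$, so spins and fermions in any dimension are covered. Equation~\eqref{sum} gives
\begin{equation}\label{latsum}
\int_0^\infty\Gamma(\gamma)\,\frac{d\gamma}{\gamma}\le\frac{\pi B}{2}\sqrt{\frac{1-p}{p}} .
\end{equation}
At strong dissipation the average can be removed. For \emph{every} $\gamma\ge5B/\sqrt p$,
\begin{equation}\label{point}
\Gamma(\gamma)\le\kappa\equiv\frac\gamma2-\sqrt{\frac{\gamma^2}4-B^2}=\frac{B^2}{\gamma}+O(\gamma^{-3}).
\end{equation}
To prove this we split off a slow subspace with a Bloch equation, as in Refs.~\cite{Bloch,Burgarth}. We then adapt Khalfin's argument against exponential decay~\cite{Khalfin} to show that the continuum cannot dephase the slow part at a rate above $\kappa$.

Both bounds are optimal. A single spin with $H_0=B(1-\sigma^x)$ and $V=(1+\sigma^z)/2$ has $p=1/2$, with $\Gamma=\gamma/2$ for $\gamma\le2B$ and $\Gamma=\kappa$ beyond, and it gives equality in Eqs.~\eqref{latsum} and~\eqref{point}. Moreover, in any system, either $\Gamma$ vanishes for almost all $\gamma$, or $\Gamma\ge c/\gamma$ at large $\gamma$ with some $c>0$ (see SM). Outside the first case, the rate is therefore of exact order $1/\gamma$ in all models obeying Eq.~\eqref{hyp}. For example, take spinless fermions or hard-core bosons on a chain, with hopping $J$, any density interactions, and loss or dephasing on one site. Then $B=\sqrt2J$ and $\kappa\simeq2J^2/\gamma$.

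We now turn to the continuum Bose gas, for which $B$ is infinite. We take $N$ bosons of mass $m$ and density $n$ on a ring. The pair potential $v\ge0$ is integrable or of contact type, which includes the Lieb--Liniger gas~\cite{LL} at every finite repulsion. The noisy impurity of Ref.~\cite{TCGM} couples to the local density,
\begin{equation}\label{L}
L=\sum_i\zeta(x_i),\qquad V=L^2 .
\end{equation}
The real, bounded profile $\zeta$ is supported in $[-d/2,d/2]$ and supplies the ultraviolet cutoff. We do not linearise $L$.

In the SM we prove that $E(\infty)<\infty$ for every such $v$ and every width $d$. Hence $\int\Gamma\,d\gamma/\gamma$ converges, and no contribution to the rate can keep growing with $\gamma$. If the impurity is narrower than the particle spacing, $nd<1$, we obtain
\begin{equation}\label{gas}
\int_0^\infty\Gamma(\gamma)\,\frac{d\gamma}{\gamma}\le\frac{\pi^3n^2}{4m(1-nd)^2},
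\end{equation}
whatever the interaction and the profile. The form of Eq.~\eqref{disp} with $a>0$ controls how fast the Zeno regime is reached. For a box profile and almost every width $d>0$,
\begin{equation}\label{half}
\frac1\gamma\int_\gamma^{2\gamma}\Gamma(\gamma')\,d\gamma'=O(\gamma^{-1/2}).
\end{equation}

To compare with Ref.~\cite{TCGM} we solve its linearised model, in the same units:
\begin{equation}\label{bog}
H_{\rm eff}=\int_k\omega_kb_k^\dagger b_k-ig(\rho+\phi)^2,\quad
\phi=\int_k\mathcal V_k(b_k+b_k^\dagger).
\end{equation}
Here $\int_k=\int_{-\Lambda}^{\Lambda}dk$, $\omega_k=|k|\sqrt{1+k^2/2}$, $\mathcal V_k^2=|k|/\sqrt{2+k^2}$, $\rho^2=2\pi n$ and $g\propto\gamma$. Define
\begin{equation}
\chi(\nu)=\int_k\frac{4\mathcal V_k^2\omega_k}{\nu^2+\omega_k^2},\qquad
\tilde g=\frac{2g}{1-ig\chi_0},
\end{equation}
where $\chi_0=\chi(0)=8\arctan(\Lambda/\sqrt2)$. For $\Lambda\to\infty$, $\tilde g$ is the renormalised coupling of Ref.~\cite{TCGM}. For every $g>0$ and finite $\Lambda$ we find
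\begin{align}
\log\mathcal G(t)&=-iE(-ig)\,t+\sqrt2\rho^2\tilde g^2\log t+o(\log t),\label{exact}\\
E(\lambda)&=\frac{\lambda\rho^2}{1+\lambda\chi_0}+\int_0^\infty\frac{d\nu}{2\pi}\log[1+\lambda\chi(\nu)].\label{Ebog}
\end{align}
The logarithmic term is an orthogonality catastrophe with a complex exponent, whose real part changes sign at $g=1/\chi_0$. The exact rate is
\begin{equation}\label{Gbog}
\Gamma(g)=\frac{g\rho^2}{1+g^2\chi_0^2}+\int_0^\infty\frac{d\nu}{2\pi}\arctan[g\chi(\nu)],
\end{equation}
and it turns Eq.~\eqref{disp} into an equality for all $a$ and $b$.

The first term of Eq.~\eqref{Gbog} is the Zeno term of Ref.~\cite{TCGM}. The bare damping $g\langle\phi^2\rangle$ kept there is the first order of the second term. The higher orders come from the fluctuation determinant, which is also extensive in time. At fixed cutoff they change the strong-coupling law to
\begin{equation}\label{sqrt}
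\Gamma(g)=\sqrt{gM/2}+O(1),\quad M=\int_k\mathcal V_k^2\omega_k=\frac{\sqrt2}{3}\Lambda^3 .
\end{equation}
Even this slower growth is absent in the full gas. The linearised density $\rho+\phi$ has no normalisable null vector, and pinning it to zero costs infinite energy. The true density~\eqref{L} vanishes whenever the impurity region is empty, and emptying it costs a finite energy.

In conclusion, a static energy limits the Ramsey decoherence caused by a dissipative impurity, summed over all scales of the dissipation strength. This establishes a many-body Zeno effect in interacting systems at infinite size and infinite time. Both sides of Eq.~\eqref{disp} can be measured, by Ramsey interferometry and by injection spectroscopy respectively.

Several questions remain open. In the continuum gas our bounds concern averages over $\gamma$ and do not exclude narrow peaks, and we do not claim that the constant in Eq.~\eqref{gas} is optimal. We do not know whether the Lieb--Liniger gas saturates Eq.~\eqref{disp}. Finally, all our results concern ground states. At positive temperature even a Hermitian impurity produces exponential decay~\cite{Knap}, which an extension of Eq.~\eqref{sum} would have to subtract.

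\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{\Large Supplemental Material}

\section{Dispersion inequality}

\subsection{Thermodynamic limit and spectral edge}

For $\mathrm{Re}\,z,\mathrm{Re}\,w\ge0$ the operator $zH_0+wV$ has non-negative real part. Hence $F_N$ is continuous and bounded by one on this set, and analytic in its interior. For real $w>0$,
\begin{equation}
F_N(it,w)=\overline{F_N(-it,w)}=\mathcal G_N(t;w/t),\qquad t>0 .
\end{equation}
By Montel's theorem, any sequence of sizes has a subsequence along which $F_N$ converges in the interior to an analytic function $F$. We fix any such subsequence. Passing to it can only increase the rate~\eqref{rate}, so we need not assume that the thermodynamic limit exists.

For $\lambda>0$, convergence of Laplace transforms implies that the spectral measures of $H_0+\lambda V$ in $\psi$ converge vaguely to a measure $\mu_\lambda$, with $F(\tau,\lambda\tau)=\int e^{-\tau\epsilon}d\mu_\lambda(\epsilon)$. Let $E_0(\lambda)=\inf\operatorname{supp}\mu_\lambda$. Then
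\begin{equation}\label{edge}
F(\tau,\lambda\tau)\le e^{-\tau E_0(\lambda)},\qquad
\lim_{\tau\to\infty}-\tau^{-1}\log F(\tau,\lambda\tau)=E_0(\lambda).
\end{equation}
We define
\begin{equation}
E(\lambda)=\lim_{\delta\downarrow0}\ \inf_{|\lambda'-\lambda|<\delta}E_0(\lambda')\le E_0(\lambda),\qquad E(0)=0 .
\end{equation}
This disregards isolated couplings at which the weight at the edge happens to vanish.

\subsection{Poisson integral along a hyperbola}

We use the following consequence of Nevanlinna factorisation~\cite{dB}. If $f\not\equiv0$ is bounded and analytic for $\mathrm{Re}\,z>0$, with boundary values $f(it)$, then for $\tau>0$
\begin{equation}\label{nev}
\log|f(\tau)|\le\sigma\tau+\frac\tau\pi\int_{-\infty}^{\infty}\frac{\log|f(it)|}{\tau^2+t^2}\,dt,\qquad
\sigma=\limsup_{x\to+\infty}\frac{\log|f(x)|}{x}.
\end{equation}
Fix $0\le a<b<\infty$ and $T>0$, and set
\begin{equation}
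f(z)=F\big(z,\sqrt{T^2+a^2z^2}\big),\qquad\tau=\frac{T}{\sqrt{b^2-a^2}} .
\end{equation}
For $\mathrm{Re}\,z>0$ the radicand avoids $(-\infty,0]$, so the principal root has positive real part. Thus $f$ is analytic, $|f|\le1$, and $f(\tau)=F(\tau,b\tau)$. We first prove Eq.~\eqref{disp} with $E_0(b)$ in place of $E(b)$. We may assume $E_0(b)<\infty$, so that $f\not\equiv0$.

On the real axis, Eq.~\eqref{edge} gives $f(x)\le\exp[-xE_0(\sqrt{a^2+T^2/x^2})]$. Therefore $\sigma\le-E(a)$.

Let $f_N$ be built from $F_N$ in the same way. The $f_N$ converge boundedly to $f$, and Poisson kernels span a dense subspace of $L^1$, so the boundary values converge weak-$*$ in $L^\infty$. It follows that $|f(it)|\le\limsup_N|f_N(it)|$ for almost every $t$. For $0<t<T/a$ we have $|f_N(\pm it)|=|\mathcal G_N(t;\gamma)|$, where
\begin{equation}
t=t_\gamma\equiv\frac{T}{\sqrt{a^2+\gamma^2}},\qquad
\tau^2+t_\gamma^2=\tau^2\,\frac{b^2+\gamma^2}{a^2+\gamma^2},\qquad
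\frac{t\,|dt|}{\tau^2+t^2}=\Big[\frac{\gamma}{a^2+\gamma^2}-\frac{\gamma}{b^2+\gamma^2}\Big]d\gamma .
\end{equation}
For $|t|\geq T/a$ we use only $|f|\le1$. Dividing Eq.~\eqref{nev} by $-\tau$ gives
\begin{equation}
\frac2\pi\int_0^\infty d\gamma\Big[\frac{\gamma}{a^2+\gamma^2}-\frac{\gamma}{b^2+\gamma^2}\Big]
\liminf_{N\to\infty}\frac{-\log|\mathcal G_N(t_\gamma;\gamma)|}{t_\gamma}
\le-\frac{\log F(\tau,b\tau)}{\tau}-E(a).
\end{equation}
The integrand is non-negative. As $T\to\infty$, Fatou's lemma and Eq.~\eqref{edge} yield Eq.~\eqref{disp} with $E_0(b)$ on the right. Taking $b_j\to b$ with $E_0(b_j)\to E(b)$, and using Fatou's lemma again, replaces $E_0(b)$ by $E(b)$. In particular $E$ is non-decreasing wherever it is finite, and $E(\infty)=\liminf_{b\to\infty}E(b)$ is a true limit if $E$ is finite throughout. The case $b=\infty$ follows by monotone convergence.

\section{Lattice impurities}

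\subsection{Energy of an impenetrable impurity}

Let $\epsilon_0=B\sqrt{(1-p)/p}$. Since $H_0\psi=0$ and $VP=0$,
\begin{equation}
\langle P\psi|H_0+\lambda V|P\psi\rangle=-\langle P\psi|H_0|Q\psi\rangle\le B\|P\psi\|\|Q\psi\|\le\epsilon_0\|P\psi\|^2 .
\end{equation}
Take $\epsilon>\epsilon_0$ and let $\Pi$ be the spectral projector of $H_0+\lambda V$ on $[0,\epsilon]$. Markov's inequality gives $\|\Pi P\psi\|^2\ge p(1-\epsilon_0/\epsilon)$. The inequality $\lambda Q\le H_0+\lambda V$ gives $\|\Pi Q\|^2\le\epsilon/\lambda$. Hence
\begin{equation}
\|\Pi\psi\|\ge\sqrt{p(1-\epsilon_0/\epsilon)}-\sqrt{\epsilon/\lambda},
\end{equation}
which for large $\lambda$ is positive and independent of $N$. Then $\mu_\lambda([0,\epsilon])>0$. We conclude that $E(\infty)\le\epsilon_0$, which gives Eq.~\eqref{latsum}.

\subsection{Slow and fast subspaces}

Write $A=H_0-i\gamma V$, $h=PH_0P$, $h_\gamma=QAQ$ and $K=QH_0P$. Since $V\ge Q$, we have $\|e^{-ish_\gamma}\|\le e^{-\gamma s}$ on the range of $Q$ for $s\ge0$. Let $r=\kappa/B<1$, so that $B(1+r^2)=\gamma r$. The condition $\gamma\ge5B/\sqrt p$ implies $r\le\sqrt p/4$.

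Consider the subspaces $\{x+Xx:x\in\operatorname{ran}P\}$ and $\{Yy+y:y\in\operatorname{ran}Q\}$, with $X=QXP$ and $Y=PYQ$. They are invariant under $A$ if
\begin{equation}
h_\gamma X-Xh=XK^\dagger X-K,\qquad Yh_\gamma-hY=K^\dagger-YKY .
\end{equation}
These Bloch equations follow from the fixed-point equations
\begin{equation}
X=i\int_0^\infty ds\,e^{-ish_\gamma}(XK^\dagger X-K)e^{ish},\qquad
Y=i\int_0^\infty ds\,e^{ish}(K^\dagger-YKY)e^{-ish_\gamma}.
\end{equation}
Each right-hand side maps the ball of radius $r$ into itself, with Lipschitz constant $2Br/\gamma<1$. So solutions with $\|X\|,\|Y\|\le r$ exist. The extensive norm of $H_0$ does not enter.

On the first subspace $x$ evolves with $h+K^\dagger X$, and on the second $y$ evolves with $h_\gamma+KY$. Both corrections have norm at most $\kappa$. We decompose $\psi=\psi_s+\psi_f$ along the two subspaces, so that $\psi_s=x+Xx$ with $x=(1-YX)^{-1}(P\psi-YQ\psi)$. With an absolute constant $C\geq1$,
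\begin{equation}\label{slowfast}
\|e^{-itA}\psi_s\|\le Ce^{\kappa|t|}\quad(t\in\mathbb R),\qquad
\|e^{-itA}\psi_f\|\le Ce^{-(\gamma-\kappa)t}\quad(t\ge0).
\end{equation}
Let $\alpha=\|P\psi\|\ge4r$. In the expansion of
$\langle\psi|\psi_s\rangle=\langle P\psi+X^\dagger Q\psi|(1-YX)^{-1}|P\psi-YQ\psi\rangle$
the leading term is $\alpha^2$. The other terms add up to at most $(\alpha+r)^2/(1-r^2)-\alpha^2\le2\alpha^2/3$ in modulus. Hence $|\langle\psi|\psi_s\rangle|\ge p/3$.

\subsection{Decay of the slow amplitude}

Let $u_N(z)=\langle\psi|e^{-zA}|\psi_s\rangle$. The Hermitian part of $A$ is $H_0\ge0$, so $\|e^{-\tau A}\|\le1$ for $\tau\ge0$. Together with Eq.~\eqref{slowfast} and $A^\dagger\psi=i\gamma V\psi$, this gives
\begin{equation}
|u_N(\tau+it)|\le Ce^{\kappa|t|},\qquad|u_N(\tau)-u_N(0)|\le C\gamma\|V\|\tau .
\end{equation}
So there is a $\tau_0>0$, independent of $N$, with $|u_N(\tau_0)|\ge p/6$.

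Suppose that $\Gamma(\gamma)>\kappa$, and choose $\kappa<\kappa'<\min\{\Gamma(\gamma),\gamma-\kappa\}$. Subtracting the fast part from $\mathcal G_N$ gives $\limsup_N|u_N(it)|\le C'e^{-\kappa't}$ for all $t\ge0$, with some $C'\geq1$.

We apply the sub-mean-value inequality to $\log|u_N|$ in the half-disc $\{|z|<R,\ \mathrm{Re}\,z>0\}$. Seen from $\tau_0$, the arc has harmonic measure $(4/\pi)\arctan(\tau_0/R)\le4\tau_0/\pi R$. The harmonic measure $\varpi_R$ on the diameter is even in $t$. Pairing $t$ with $-t$ and letting $N\to\infty$ by Fatou's lemma, we obtain
\begin{equation}
\log\frac p6\le\frac{4\tau_0}{\pi R}(\kappa R+\log C)+\log(CC')-(\kappa'-\kappa)\int_0^Rt\,d\varpi_R(t).
\end{equation}
As $R\to\infty$, $d\varpi_R$ increases to $\tau_0\,dt/[\pi(\tau_0^2+t^2)]$, so the last integral diverges. This contradiction proves Eq.~\eqref{point}.

\subsection{Lower bound on the rate}

This argument does not use Eq.~\eqref{hyp}. Suppose that $\Gamma>0$ on a subset of positive measure of an interval $I=[\gamma_1,\gamma_2]$, with $\gamma_1>0$. The function $-t^{-1}\log|\mathcal G_N(t;\gamma)|$ is non-negative and superharmonic in the half-plane $\mathrm{Re}\,\gamma>0$. It is therefore at least its own integral over $I$ against the harmonic measure $\varpi_\gamma$ of the half-plane slit along $I$. By Fatou's lemma,
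\begin{equation}
\Gamma(\gamma)\ge\int_I\min\{\Gamma,1\}\,d\varpi_\gamma,\qquad\gamma>\gamma_2 .
\end{equation}
On $I$ the measure $\varpi_\gamma$ is equivalent to Lebesgue measure. So the right-hand side is a strictly positive harmonic function for $\mathrm{Re}\,\gamma>\gamma_2$. Harnack's inequality in that half-plane bounds it below by $c/\gamma$ for real $\gamma\ge\gamma_2+1$.

\section{Interacting Bose gas}

The ring has length $\ell=N/n$, and $v$ is periodised. The ground state $\psi$ is positive and translation invariant. We write $\mathbb P$ for the law $\psi^2$ and $R=\min_i|x_i|$ for the distance from the impurity to the nearest atom. Then $|\nabla R|=1$ almost everywhere. Each $x_i$ is uniform, so $R$ has a probability density $\varrho\le2n$. For a state $f\psi$ we write $\|f\|^2=\int f^2\psi^2$ and
\begin{equation}
\mathcal D(f)=\langle f\psi|H_0|f\psi\rangle=\frac1{2m}\int|\nabla f|^2\psi^2 .
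\end{equation}
Suppose that $0\le f\le1$ and that $f=0$ for $R<d/2$, so $Vf\psi=0$. Positivity of the imaginary-time kernel and Jensen's inequality give, for all $\lambda>0$,
\begin{equation}\label{trial}
F_N(\tau,\lambda\tau)\ge\langle f\psi|e^{-\tau(H_0+\lambda V)}|f\psi\rangle\ge\|f\|^2e^{-\tau\mathcal D(f)/\|f\|^2}.
\end{equation}
If $\|f\|$ stays away from zero as $N\to\infty$, then $E_0(\lambda)\le\limsup_N\mathcal D(f)/\|f\|^2$ for all $\lambda$.

\subsection{Narrow impurities}

Let $nd<1$ and $k=\pi n/(1-nd)$. Take $f=\sin[k(R-d/2)]$ for $d/2\le R\le1/2n$, with $f=0$ below this range and $f=1$ above it. From $\varrho\le2n$ we get
\begin{equation}
\mathbb P(R>d/2)\ge1-nd,\qquad
c_0\equiv\int_{d/2}^{1/2n}\cos^2[k(s-d/2)]\,\varrho(s)\,ds\le\frac{1-nd}{2}.
\end{equation}
Therefore $\|f\|^2=\mathbb P(R>d/2)-c_0\ge(1-nd)/2\ge c_0$, while $\mathcal D(f)=k^2c_0/2m$. So $E(\infty)\le k^2/2m$, and Eq.~\eqref{gas} follows.

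\subsection{Impurities of arbitrary width}

We show that $\liminf_N\mathbb P(R>r)>0$ for every $r$. This implies $E(\infty)<\infty$. Indeed, if $f$ rises linearly from $0$ at $R=d/2$ to $1$ at $R=d/2+1$, then $\mathcal D(f)\le1/2m$ and $\|f\|^2\ge\mathbb P(R>d/2+1)$.

Consider the stationary Feynman--Kac measure on paths $x_i(s)$, $-1\le s\le1$, lifted to the real line with $|x_i(-1)|\le\ell/2$. It is Wiener measure of variance $1/m$ per unit time, weighted by $\psi$ at both ends and by the exponential of minus the interaction action. At each time the positions on the ring have law $\psi^2$.

Let $\Delta x$ be the displacement of one particle over a time $\Delta s$. Then $\mathbb Ee^{iq\Delta x}=\langle\psi|e^{-\Delta sH_0^{(q)}}|\psi\rangle$, where the momentum of that particle is shifted by $q$ in $H_0^{(q)}$. By Jensen's inequality this is at least $e^{-q^2\Delta s/2m}$, so $\mathbb E(\Delta x)^2\le\Delta s/m$. By translation invariance, $\Delta x$ is independent of the position of that particle on the ring at any one time.

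Take $r<D<D'$ and let $S=\{i:|x_i(-1)|\le D\}$. Let $\varphi_s$ be the centred Gaussian density of variance $(1-s^2)/2m$, and put $\bar\varphi_s(x)=\sup_{|y|\le D'}\varphi_s(x-y)$. Its norm $\|\bar\varphi_s\|_1=1+2D'\varphi_s(0)$ is integrable over $-1<s<1$. Consider four conditions.
\begin{enumerate}
\item No particle outside $S$ is within distance $r$ of the impurity at $s=0$. This fails with probability at most $2nr/[m(D-r)^2]$.
\item $|S|\le N_0$. This fails with probability at most $2nD/N_0$.
\item $|x_i(1)|\le D'$ for all $i\in S$. This fails with probability at most $4nD/[m(D'-D)^2]$.
\item $\sum_{j\notin S}\int ds\,(v*\bar\varphi_s)(x_j(s))\le Z$. This fails with probability at most $nZ^{-1}\|v\|_1\int ds\,\|\bar\varphi_s\|_1$.
\end{enumerate}
Here $\|v\|_1$ is the integral of the potential, equal to the coupling constant in the contact case. We choose $D,N_0,D',Z$ in this order, independently of $N$, so that all four conditions hold together with probability at least $1/2$.

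Now condition on all endpoints and on the paths outside $S$. These data decide the four conditions, which we suppose to hold. The paths in $S$ are then independent Brownian bridges, reweighted by $e^{-\mathcal A}/\mathbb E_{\rm br}e^{-\mathcal A}$. Here $\mathcal A\ge0$ is the action of the pairs with at least one member in $S$.

By conditions 2--4, the pairs with exactly one member in $S$ contribute at most $N_0Z$ to $\mathbb E_{\rm br}\mathcal A$. Each pair inside $S$ contributes at most $\|v\|_1\int ds\,[\varphi_s(0)+1/\ell]$. So $\mathbb E_{\rm br}\mathcal A\le\mathcal A_0$ for a constant $\mathcal A_0$.

For $\ell>2r+1$, a bridge is farther than $r$ from the impurity at $s=0$ with probability at least $q_0=\varphi_0(2r+1)$, whatever its endpoints. Let $\Omega$ be the event that this holds for all of $S$. Using $\mathbb E_{\rm br}e^{-\mathcal A}\le1$ and Jensen's inequality on $\Omega$, the conditional probability of $\Omega$ is at least $q_0^{N_0}\exp(-\mathcal A_0q_0^{-N_0})$. Together with condition 1, this bounds $\mathbb P(R>r)$ below uniformly in large $N$.

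\subsection{Approach to the Zeno limit}

Let $\zeta$ be the indicator function of $[-d/2,d/2]$, so that $V\ge1$ when $R<d/2$. Define $W(r)$ as the infimum of $\liminf\mathcal D(f_N)/\|f_N\|^2$ over all sequences of sizes tending to infinity, and all symmetric $0\le f_N\le1$ which vanish for $R<r$ and satisfy $\inf_N\|f_N\|>0$. The function $W$ does not depend on $d$. It is non-decreasing, and it is finite by the previous subsection. Given $0<\eta<1$, Eq.~\eqref{trial} lets us choose the subsequence defining $F$ so that $E_0(\lambda)\le W(d/2)+\eta$ for all $\lambda$.

For a lower bound on $E_0$, take $f=e^{-\tau(H_0+\lambda V)}\psi/\psi$, which lies in $[0,1]$. As $N\to\infty$, $\|f\|^2$ tends to $F(2\tau,2\lambda\tau)>0$. The mean energy $\bar\epsilon$ of $f\psi$ under $H_0+\lambda V$ tends to $\int\epsilon e^{-2\tau\epsilon}d\mu_\lambda/\int e^{-2\tau\epsilon}d\mu_\lambda$, which in turn tends to $E_0(\lambda)$ as $\tau\to\infty$.

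Let $\delta=\pi/(2\sqrt{m\lambda})$, with $\lambda$ so large that $\delta<d/2$ and $\lambda/2>W(d/2)+1$. Let $\theta(R)$ rise linearly from $0$ at $d/2-\delta$ to $\pi/2$ at $d/2$, and be constant on either side. In the layer between, $|\nabla\theta|^2/2m=\lambda/2$. The IMS localisation identity~\cite{CFKS} reads $\mathcal D(f)=\mathcal D(f\sin\theta)+\mathcal D(f\cos\theta)-\|f\nabla\theta\|^2/2m$. It gives
\begin{equation}
\bar\epsilon\,\|f\|^2\ge\mathcal D(f\sin\theta)+\frac\lambda2\|f\cos\theta\|^2 .
\end{equation}
For large $\tau$ the limit of $\bar\epsilon$ is below $\lambda/2$. Then $\|f\sin\theta\|^2\ge(1-2\bar\epsilon/\lambda)\|f\|^2$ and $\mathcal D(f\sin\theta)\le\bar\epsilon\|f\sin\theta\|^2$. So $f\sin\theta$ is admissible in the definition of $W(d/2-\delta)$, and $E_0(\lambda)\ge W(d/2-\delta)$. It follows that $E(\lambda)\ge W(d/2-2\delta)$.

We insert both bounds in Eq.~\eqref{disp} with $b=\infty$ and let $\eta\to0$. For large $a$,
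\begin{equation}
\frac2\pi\int_0^\infty\frac{\gamma\,\Gamma(\gamma)}{a^2+\gamma^2}\,d\gamma\le W\Big(\frac d2\Big)-W\Big(\frac d2-\frac{\pi}{\sqrt{ma}}\Big).
\end{equation}
The weight $\gamma/(a^2+\gamma^2)$ is at least $2/(5a)$ on $[a,2a]$. A finite monotone function is differentiable almost everywhere, so the right-hand side is $O(a^{-1/2})$ for almost every $d$. This is Eq.~\eqref{half}.

\section{Exact echo of the Bogolyubov model}

\subsection{Fredholm determinant}

In each factor of the Trotter product for Eq.~\eqref{bog}, write $e^{-g(\rho+\phi)^2ds}$ as the average of $e^{-i\xi(\rho+\phi)ds}$ over white noise with $\langle\xi(s)\xi(s')\rangle=2g\delta(s-s')$. At fixed $\xi$ the vacuum amplitude is $\exp[-i\rho(1,\xi)-\frac12(\xi,C_t\xi)]$. Here $(\cdot,\cdot)$ is the bilinear pairing on $L^2(0,t)$, and $C_t$ has kernel $C(s-s')$ with
\begin{equation}
C(s)=\int_0^{\omega_\Lambda}d\omega\,\mathcal J(\omega)e^{-i\omega|s|},\qquad
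\mathcal J(\omega_k)=\frac{2\mathcal V_k^2}{d\omega_k/dk}=\frac{\sqrt2\,k}{1+k^2}\quad(k\geq0).
\end{equation}
The function $\mathcal J$ extends to a smooth odd function with $\mathcal J'(0)=\sqrt2$, and $C(s)=O(1/|s|)$. The Gaussian average over $\xi$ gives, at all times,
\begin{equation}\label{fred}
\log\mathcal G(t)=-\tfrac12\log\det(1+2gC_t)-g\rho^2\big(1,(1+2gC_t)^{-1}1\big).
\end{equation}
The Fourier transform of $C$ is
\begin{equation}
\hat C(\nu)=\int_0^{\omega_\Lambda}d\omega\,\frac{2i\omega\mathcal J(\omega)}{\nu^2-\omega^2+i0}.
\end{equation}
It has non-negative real part and decays as $\nu^{-2}$. It is locally Lipschitz, apart from logarithmic divergences at $\pm\omega_\Lambda$. Hence $C_t$ is trace class, and $\|(1+\eta C_t)^{-1}\|\le1$ for $\eta\ge0$.

\subsection{Long-time expansion}

We begin with the second term of Eq.~\eqref{fred}. Let $\mathcal K=1+2gC_t$ and $a_0=1+2g\hat C(0)=1-ig\chi_0$. Then $\mathcal K1=a_0-y$, where
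\begin{equation}
y(s)=q(s)+q(t-s),\qquad q(s)=2g\int_s^\infty C=2g\int_0^{\omega_\Lambda}d\omega\,\frac{\mathcal J(\omega)}{i\omega}e^{-i\omega s}=O\Big(\frac1{1+s}\Big).
\end{equation}
Using $\mathcal K^{-1}1=(1+\mathcal K^{-1}y)/a_0$ twice, and the symmetry of $\mathcal K$,
\begin{equation}
(1,\mathcal K^{-1}1)=\frac t{a_0}+\frac{(1,y)+(y,\mathcal K^{-1}y)}{a_0^2}.
\end{equation}
The term $(y,\mathcal K^{-1}y)$ is bounded because $q\in L^2$. The other is
\begin{equation}
(1,y)=-4g\int_0^{\omega_\Lambda}d\omega\,\mathcal J(\omega)\frac{1-e^{-i\omega t}}{\omega^2}=-4\sqrt2\,g\log t+O(1).
\end{equation}
So the second term of Eq.~\eqref{fred} equals $-g\rho^2t/a_0+\sqrt2\rho^2\tilde g^2\log t+O(1)$.

For the determinant we need a Szeg\H{o}--Kac formula~\cite{Kac} for a complex unbounded symbol. We derive it from a Hilbert--Schmidt estimate of the kind used in Ref.~\cite{LS}. Let $P_t$ project $L^2(\mathbb R)$ onto $L^2(0,t)$, and let $\beta_\eta=\hat C/(1+\eta\hat C)$ act as a Fourier multiplier. Multiplying by $1+\eta C_t$ verifies the identity
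\begin{equation}\label{HS}
(1+\eta C_t)^{-1}C_t-P_t\beta_\eta P_t=\eta(1+\eta C_t)^{-1}P_t\hat C(1-P_t)\beta_\eta P_t .
\end{equation}
For an even multiplier $\beta$ with convolution kernel $\check\beta$, put
\begin{equation}
\Delta[\beta]=\|P_t\beta(1-P_t)\|_2^2=\tfrac12\|[P_t,\beta]\|_2^2=\int\min\{|s|,t\}\,|\check\beta(s)|^2ds .
\end{equation}
The trace of Eq.~\eqref{HS} is at most $\eta\,(\Delta[\hat C]\Delta[\beta_\eta])^{1/2}$ in modulus, and $\Delta[\hat C]=O(\log t)$.

We use two bounds on $\Delta[\beta_\eta]$. First, $|\beta_\eta(\nu)-\beta_\eta(\nu')|\le|\hat C(\nu)-\hat C(\nu')|$. Writing the commutator in frequency space, this gives $\Delta[\beta_\eta]\le\Delta[\hat C]$. Second, for $\eta>0$ the function $\beta_\eta$ is continuous and has an integrable derivative, since at distance $x$ from $\pm\omega_\Lambda$ the derivative is $O(1/(x\log^2x))$. By the Riemann--Lebesgue lemma $\check\beta_\eta(s)=o(1/|s|)$, so $\Delta[\beta_\eta]=o(\log t)$.

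We now integrate the trace of Eq.~\eqref{HS} over $0<\eta<2g$. Since $\operatorname{tr}P_t\beta_\eta P_t=t\int\beta_\eta\,d\nu/2\pi$, dominated convergence gives
\begin{equation}
\tfrac12\log\det(1+2gC_t)=t\int_0^\infty\frac{d\nu}{2\pi}\log[1+2g\hat C(\nu)]+o(\log t).
\end{equation}
In the first quadrant $\hat C$ is analytic, has non-negative real part and decays as $\nu^{-2}$. We may therefore rotate the contour to the imaginary axis, where $\hat C(i\nu)=-i\chi(\nu)/2$. The integral becomes $i\int_0^\infty\log[1-ig\chi(\nu)]\,d\nu/2\pi$. This proves Eqs.~\eqref{exact} and~\eqref{Gbog}. The same computation in imaginary time, where the symbol is $\chi(\nu)/2$, identifies Eq.~\eqref{Ebog} as the spectral edge of $H_0+\lambda(\rho+\phi)^2$.

\subsection{Strong coupling and saturation}

We have $4M/(\nu+\omega_\Lambda)^2\le\chi(\nu)\le4M/\nu^2$ and $\int_0^\infty\arctan(c/\nu^2)\,d\nu=\pi\sqrt{c/2}$. Hence
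\begin{equation}
\sqrt{\frac{gM}2}-\frac{\omega_\Lambda}4\le\int_0^\infty\frac{d\nu}{2\pi}\arctan[g\chi(\nu)]\le\sqrt{\frac{gM}2},
\end{equation}
which gives Eq.~\eqref{sqrt}. Finally, for $b,\chi>0$,
\begin{equation}
\frac2\pi\int_0^\infty\frac{dg}{g}\frac{b^2}{b^2+g^2}\frac{g}{1+g^2\chi^2}=\frac{b}{1+b\chi},\qquad
\frac2\pi\int_0^\infty\frac{dg}{g}\frac{b^2}{b^2+g^2}\arctan(g\chi)=\log(1+b\chi).
\end{equation}
The first identity follows from partial fractions, and the second is its integral over $\chi$. Applied to Eq.~\eqref{Gbog}, they show that Eq.~\eqref{disp} is an equality for $a=0$. Subtracting two such equalities gives the case $a>0$.

\end{document}
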